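\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fg}{{\bf Fg}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\coker}{coker}

\title[Concave slopes and finite generation]{Concave slopes and finite generation\\ for Hochschild cohomology of filtered algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the weights of a degeneration guarantee that the finite generation conditions of Snashall--Solberg pass from an associated graded algebra to a filtered multigraded algebra. This happens exactly when the characteristic is positive and the slopes of the cohomology operators lie on the graph of a concave function. We deduce a polytope criterion for finite generation, and we show that in positive characteristic any algebra with a Gorenstein monomial weight degeneration satisfies these conditions.
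\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The support varieties of Snashall and Solberg \cite{SS} behave like those of finite groups when the algebra satisfies the finite generation conditions $\Fg$ of \cite{EHSST}. These conditions are hard to verify, and Hochschild cohomology can fail to be finitely generated even modulo nilpotents \cite{Xu,WZ}. Dotsenko, G\'elinas and Tamaroff \cite{DGT} proved that for monomial algebras $\Fg$ is equivalent to the Gorenstein property, and they suggested reaching other algebras through Gr\"obner degenerations. That programme depends on knowing when $\Fg$ passes from an associated graded algebra $\Gamma=\gr\Lambda$ to $\Lambda$.

The difficulty is to find enough permanent cycles in the spectral sequence from $\HH^*(\Gamma)$ to $\HH^*(\Lambda)$. In the analogous situation for Frobenius kernels, Friedlander and Suslin \cite{FS} constructed the required classes by separate means. Nguyen, Wang and Witherspoon \cite{NWW} showed that in positive characteristic it suffices to know that the spectral sequence collapses. We look for a criterion that needs no information about the differentials, and that can be read off from $\Gamma$ alone.

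Let $\Lambda$ be graded by $\Q^n$, where $n=0$ is allowed, and filtered by graded subspaces. Then $\Gamma$ is graded by $\Q^n\times\Q$. The \emph{slope} of a homogeneous Hochschild class of $\Gamma$ is its weight divided by its degree. We say that $\Gamma$ satisfies $\Fg$ \emph{with slopes in $\Sigma$} if its Yoneda algebra is a finite module over finitely many even classes with slopes in $\Sigma$. A finite subset of $\Q^n\times\Q$ is \emph{concave} if it lies on the graph of a concave function.

\begin{thm*}[Th.~\ref{main}]
Let $k$ be an algebraically closed field and $\Sigma\subset\Q^n\times\Q$ a finite non-empty set. The following are equivalent.
\begin{enumerate}[(1)]
\item Every finite dimensional filtered $\Q^n$-graded $k$-algebra $\Lambda$ such that $\gr\Lambda$ satisfies $\Fg$ with slopes in $\Sigma$ itself satisfies $\Fg$.
\item The field $k$ has positive characteristic and $\Sigma$ is concave.
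\end{enumerate}
\end{thm*}

Take for instance an algebra in positive characteristic that degenerates to a quantum complete intersection at roots of unity, with generators of multidegrees $w_i$ and nilpotency orders $N_i$. It satisfies $\Fg$ as soon as the points $N_iw_i$ are distinct vertices of a polytope, whatever the lower terms of its relations are (Corollary \ref{polytope}).

When $\Gamma$ has bounded Betti numbers its slopes do not interact, and concavity is unnecessary. This covers the algebras of \cite{DGT}.

\begin{thm*}[Cor.~\ref{monomial}]
Let $\Lambda=kQ/I$ be finite dimensional, with $k$ of positive characteristic. If the initial ideal of $I$ for some weights on the arrows defines a Gorenstein monomial algebra, then $\Lambda$ satisfies $\Fg$.
\end{thm*}

The sufficiency of concavity comes from combining Frobenius powers, as in \cite{NWW}, with a vanishing line. This is the method used to construct periodic self-maps by Hopkins and Smith \cite{HS}; see also \cite{RW}. Related restrictions on weights are used for Nichols algebras in \cite{AAPW}. For necessity we glue two copies of a complete intersection along a version of Carlson's modules \cite{Car}. The support of the gluing bimodule is a finite correspondence with too few invariant functions; see \cite{Kol} for the geometry of such relations.

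These results fall short of a classification of the algebras satisfying $\Fg$. They also do not settle the conjecture of Etingof and Ostrik \cite{EO} on finite tensor categories, of which we obtain only the cases in Corollary \ref{tensor}. For a non-concave degeneration, the main theorem shows that a proof of $\Fg$ has to use more than the slopes.

\subsection*{Structure of the paper}
Section \ref{sec:slopes} introduces slopes and the spectral sequence. Section \ref{sec:cycles} constructs permanent cycles. Section \ref{sec:glue} constructs the filtered algebras that fail $\Fg$. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:further} contains the applications.

\subsection*{Conventions and notation}
The field $k$ is algebraically closed, and unadorned tensor products are over $k$. The algebras $\Lambda,\Gamma,B$ and their modules are finite dimensional, and $\Bbbk$ denotes the quotient of the relevant algebra by its radical. We write $|x|$ for cohomological degree.

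We use $\Fg$ in the following form: $\HH^*(\Lambda,Y)$ is a Noetherian $\HH^*(\Lambda)$-module for every bimodule $Y$. For the equivalence with the other formulations see \cite{EHSST} and \cite[\S2.1]{NWW}.

A \emph{filtered $\Q^n$-graded algebra} is a $\Q^n$-graded algebra $\Lambda$ with an increasing chain of graded subspaces $F_a\Lambda$, indexed by $a\in\frac1D\Z$ for some $D\ge1$. We require $1\in F_0\Lambda$ and $F_a\Lambda\cdot F_b\Lambda\subseteq F_{a+b}\Lambda$, with $F_a\Lambda=0$ for $a\ll0$ and $F_a\Lambda=\Lambda$ for $a\gg0$. A cochain has \emph{weight} $(w,a)\in\Q^n\times\Q$ if it lowers the internal grading by $(w,a)$. Thus a generator and its dual class have the same weight.

\section{Slopes and the spectral sequence of a filtration}\label{sec:slopes}

\subsection{Slopes}
Let $\Gamma$ be graded by $\Q^n\times\Q$.

\begin{defn}\label{defslopes}
The algebra $\Gamma$ satisfies $\Fg$ \emph{with slopes in $\Sigma$} if there are homogeneous classes $x_1,\dots,x_c\in\HH^*(\Gamma)$ of positive even degree such that $\wt(x_i)/|x_i|\in\Sigma$ for all $i$, and $\Ext^*_\Gamma(\Bbbk,\Bbbk)$ is finitely generated over $k[x_1,\dots,x_c]$.
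\end{defn}

Every simple bimodule is a summand of $\Hom_k(\Bbbk,\Bbbk)$, and the Hochschild cohomology of this bimodule is $\Ext^*_\Gamma(\Bbbk,\Bbbk)$. By induction on length, Definition \ref{defslopes} therefore implies that $\HH^*(\Gamma,Y)$ is finitely generated over $k[x_1,\dots,x_c]$ for every bimodule $Y$. In particular $\Gamma$ satisfies $\Fg$. Conversely, a graded algebra satisfying $\Fg$ does so with slopes in some finite set, as one sees by choosing homogeneous generators of $\HH^{\rm ev}(\Gamma)$.

We use concavity in the following form.

\begin{defn}
Let $\Sigma\subset\Q^n\times\Q$ be finite. A point $(w,a)\in\Sigma$ is an \emph{upper point} if there is an affine function $\varphi\colon\Q^n\to\Q$ with $\varphi(w)=a$ and $\varphi(w')\ge a'$ for all $(w',a')\in\Sigma$. The set $\Sigma$ is \emph{concave} if all its points are upper points.
\end{defn}

For example, $\Sigma$ is concave if it projects bijectively onto the vertices of a polytope in $\Q^n$, whatever its last coordinates are.

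\begin{lem}\label{farkas}
Let $\Sigma=\{(w_i,a_i)\}_{1\le i\le c}$, and suppose that $(w_1,a_1)$ is not an upper point. Then there are integers $m_2,\dots,m_c\ge0$, with sum $m\ge1$, such that
\[
\sum_{j\ge2}m_jw_j=mw_1,\qquad \sum_{j\ge2}m_ja_j>ma_1 .
\]
\end{lem}
\begin{proof}
Linear programming duality over $\Q$ gives
\[
\min\{\varphi(w_1)\mid \varphi(w_j)\ge a_j\text{ for all }j\}
=\max\Bigl\{\sum t_ja_j\Bigm| t_j\ge0,\ \sum t_j=1,\ \sum t_jw_j=w_1\Bigr\}.
\]
By hypothesis the common value exceeds $a_1$, so an optimal $(t_j)$ has $t_1<1$. Discard $t_1$ and clear denominators.
\end{proof}

\subsection{The spectral sequence}
Let $\Lambda$ be a filtered $\Q^n$-graded algebra and put $\Gamma=\gr\Lambda$. Rescaling the last coordinate preserves upper points, so whenever we use the spectral sequence we assume that the filtration is indexed by $\Z$.

Filter the Hochschild complex of $\Lambda$ by the subcomplexes of cochains that lower the filtration by at least $a$. This filtration is multiplicative and is finite in each degree. Its associated graded complex is the Hochschild complex of $\Gamma$. We obtain a convergent spectral sequence of graded-commutative algebras
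\[
E_1=\HH^*(\Gamma)\Longrightarrow\HH^*(\Lambda),
\]
in which $d_r$ is a derivation of degree $1$ and weight $(0,r)$.

Suppose that $k$ has characteristic $p>0$. A derivation kills $p$-th powers of even elements, so induction on $s$ shows that
\begin{equation}\label{frob}
x^{p^s}\text{ survives to }E_{s+1}\text{ for every homogeneous even }x\in E_1 .
\end{equation}
A surviving class is allowed to become zero. The next statement is the usual finiteness argument, compare \cite{FS,NWW}.

\begin{lem}\label{enough}
Let $x_1,\dots,x_c$ be as in Definition \ref{defslopes}. If a positive power of each $x_i$ is a permanent cycle, then $\Lambda$ satisfies $\Fg$.
\end{lem}
\begin{proof}
Replace the $x_i$ by these powers, and lift them to cocycles $\xi_i$ of $\Lambda$. Filter a bimodule $Y$ by $F_aY=\sum_{i+j=a}F_i\Lambda\cdot Y\cdot F_j\Lambda$. This gives a convergent spectral sequence from $\HH^*(\Gamma,\gr Y)$ to $\HH^*(\Lambda,Y)$, on which cup product with $\xi_i$ acts. Its first page is a Noetherian $k[x_1,\dots,x_c]$-module. Its limit page is a subquotient of this module, so it is finitely generated. The filtration is finite in each degree, so lifts of homogeneous generators generate $\HH^*(\Lambda,Y)$ over $k[\xi_1,\dots,\xi_c]$.
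\end{proof}

\section{Permanent cycles at upper points}\label{sec:cycles}

Property \eqref{frob} alone does not give a permanent cycle, since the exponent grows with the page. At an upper point only a bounded number of pages matter, and the bound does not depend on the exponent.

\begin{prop}\label{upper}
Suppose that $k$ has characteristic $p>0$ and that $\Gamma=\gr\Lambda$ satisfies $\Fg$ with slopes in $\Sigma$. Let $x\in\HH^*(\Gamma)$ be homogeneous of positive even degree, with slope an upper point of $\Sigma$. Then $x^{p^s}$ is a permanent cycle for $s\gg0$.
\end{prop}
\begin{proof}
Let $\varphi=\ell+b$, with $\ell$ linear and $b$ constant, exhibit the slope of $x$ as an upper point. For a homogeneous class $y$ of weight $(w,a)$ put
\[
\delta(y)=a-\ell(w)-b|y| .
\]
This function is additive on products. We have $\delta(x)=0$, and $\delta(x_i)\le0$ for the classes of Definition \ref{defslopes}. Let $C$ be the maximum of $\delta$ on a finite homogeneous set of generators of the $k[x_1,\dots,x_c]$-module $E_1$. Then $\delta\le C$ on every non-zero homogeneous element of $E_1$, and hence of every page.

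Take $s\ge C+b$. By \eqref{frob} the class $x^{p^s}$ survives to $E_{s+1}$. Suppose that it survives to $E_r$, with $r>s$. Then $d_r(x^{p^s})$ lies in a component on which $\delta=r-b>C$, so it vanishes.
\end{proof}

\section{Gluing along a correspondence}\label{sec:glue}

Throughout this section we fix $\Sigma=\{(w_i,a_i)\}_{1\le i\le c}$, with $c\ge1$.

\subsection{A complete intersection with prescribed slopes}
Put $B_i=k[y_i]/(y_i^2)$, with $y_i$ of weight $(w_i,a_i)$, and let $B=B_1\otimes\dots\otimes B_c$. The normalised $2$-cocycle $(y_i,y_i)\mapsto1$ of $B_i$ defines a class $\chi_i\in\HH^2(B)$ of slope $(w_i,a_i)$. Write $\bar\alpha$ for the image of $\alpha\in\HH^*(B)$ in
\[
\HH^*(B,k)=\Ext^*_B(k,k)=k\langle z_1,\dots,z_c\rangle/(z_iz_j+z_jz_i\mid i\ne j).
\]
We have $\bar\chi_i=z_i^2$, so this algebra is free of finite rank over the polynomial algebra $P=k[\chi_1,\dots,\chi_c]$. Moreover,
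\begin{equation}\label{square}
\bar\alpha^2\in P\quad\text{for every }\alpha\in\HH^{\rm ev}(B).
\end{equation}
In characteristic two this holds because the displayed algebra is commutative. Otherwise it holds because $\bar\alpha$ is central, and a central element of even degree involves only monomials with even exponents.

A class $\alpha\in\HH^{\rm ev}(B)$ acts on the derived category of $B$-bimodules in two ways, by derived tensor product on the left and on the right. We denote the two operators by $\alpha$ and $\alpha'$. All these operators commute with each other and with morphisms. Their actions on $\Ext^*_{B^e}(X,k)$ can be computed in the second variable, so they depend only on $\bar\alpha$. By the K\"unneth formula and induction on length, $\Ext^*_{B^e}(X,k)$ is finitely generated over $k[\chi,\chi']$ for every bimodule $X$.

\subsection{The glued algebra}
For a $B$-bimodule $M$ we define
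\[
\Lambda(M)=\begin{pmatrix}B&B\oplus M\\0&B\end{pmatrix},\qquad
P_M=\{f\in P\mid f(\chi)=f(\chi')\text{ on }\Ext^*_{B^e}(M,k)\}.
\]
The set $P_M$ is a subalgebra of $P$. The last component of the grading makes $B$ a filtered algebra with $\gr B=B$. If $M$ is a filtered $\Q^n$-graded bimodule, then $\Lambda(M)$ is a filtered $\Q^n$-graded algebra, and $\gr\Lambda(M)=\Lambda(\gr M)$.

\begin{lem}[Gluing lemma]\label{glue}\leavevmode
\begin{enumerate}[i)]
\item Suppose that $M$ is graded by $\Q^n\times\Q$, and that for some $q\ge1$ we have $\chi_i^q=(\chi_i')^q$ in $\Ext^*_{B^e}(M,M)$ for all $i$. Then $\Lambda(M)$ satisfies $\Fg$ with slopes in $\Sigma$.
\item If $\Lambda(M)$ satisfies $\Fg$, then $P$ is integral over $P_M$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $X=B\oplus M$ and $\Lambda=\Lambda(M)$, and let $e_1,e_2$ be the diagonal idempotents. We compute $\HH^*(\Lambda,Y)$ with cochains relative to $ke_1\times ke_2$. The cochains supported on the spaces $B^{\otimes i}\otimes X\otimes B^{\otimes j}$ form a subcomplex, whose cohomology is $\Ext^{*-1}_{B^e}(X,e_1Ye_2)$. The quotient is the product of the Hochschild complexes of $B$ with coefficients in $e_1Ye_1$ and $e_2Ye_2$. For $Y=\Lambda$ we obtain the standard exact sequence of a triangular algebra \cite{Hap,MP}:
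\begin{equation}\label{les}
\HH^m(\Lambda)\longrightarrow\HH^m(B)\times\HH^m(B)\longrightarrow\Ext^m_{B^e}(X,X).
\end{equation}
The first map is multiplicative. For even $m$ the second sends $(\alpha,\beta)$ to $\alpha-\beta'$, up to an overall sign.

There are four simple $\Lambda$-bimodules $k_{ij}=e_ik_{ij}e_j$. The same description gives
\begin{gather*}
\HH^*(\Lambda,k_{11})=\HH^*(\Lambda,k_{22})=\Ext^*_B(k,k),\\
\HH^*(\Lambda,k_{12})=\Ext^{*-1}_{B^e}(X,k),\qquad \HH^*(\Lambda,k_{21})=0 .
\end{gather*}
Left cup product with an even class restricting to $(\alpha,\beta)$ acts on the first three through $\alpha$, $\beta$ and $\alpha$ respectively.

i). The left and right actions agree on the bimodule $B$. By \eqref{les}, the pair $(\chi_i^q,\chi_i^q)$ therefore lifts to a class $\xi_i\in\HH^*(\Lambda)$. The sequence is graded, so we may take $\xi_i$ homogeneous of slope $(w_i,a_i)$. The module $\Ext^*_{B^e}(X,k)$ is finitely generated over $k[\chi,\chi']$, and $\chi_i^q=(\chi_i')^q$ on it. Hence all four modules above are finitely generated over $k[\xi_1,\dots,\xi_c]$. Their direct sum is $\Ext^*_\Lambda(\Bbbk,\Bbbk)$.

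ii). Let $A$ be the image of $\HH^{\rm ev}(\Lambda)$ in $\HH^*(\Lambda,k_{11})=\Ext^*_B(k,k)$. By $\Fg$, it is a finitely generated central subalgebra over which $\Ext^*_B(k,k)$ is a finite module. Suppose that an even class restricts to $(\alpha,\beta)$. Exactness of \eqref{les} on the summand $B$ of $X$ gives $\alpha=\beta$. On the summand $M$ it then gives $\alpha=\alpha'$. By \eqref{square} we obtain $\bar\alpha^2\in P_M$. Thus $A$ is finite over a subalgebra of $P_M$. The same is then true of $\Ext^*_B(k,k)$, which contains $P$.
\end{proof}

\subsection{Non-concave slopes}

\begin{prop}\label{nonconcave}
Suppose that $k$ has characteristic $p>0$ and that $\Sigma$ is not concave. There is a filtered $\Q^n$-graded bimodule $M$ such that $\Lambda(\gr M)$ satisfies $\Fg$ with slopes in $\Sigma$, while $\Lambda(M)$ does not satisfy $\Fg$.
\end{prop}
\begin{proof}
Number $\Sigma$ so that $(w_1,a_1)$ is not an upper point; in particular $c\ge2$. Take $m_2,\dots,m_c$ and $m$ from Lemma \ref{farkas}, and put $e=m+1\ge2$. Write $u=\chi_1$ and $v=\chi_1'$. In $R=k[u,v,\chi_2,\dots,\chi_c]$ consider
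\[
\zeta_0=(u-v)^e,\qquad \zeta_1=u\prod_{j\ge2}\chi_j^{m_j}.
\]
Both have degree $2e$ and $\Q^n$-weight $2ew_1$. The last coordinate of the weight is strictly larger for $\zeta_1$ than for $\zeta_0$.

\smallskip\noindent\emph{The bimodule.}
Let $N=k\otimes B_2\otimes\dots\otimes B_c$, with $y_1$ acting as zero on both sides. By the K\"unneth formula, $\chi_j'$ acts as $\chi_j$ on $L=\Ext^*_{B^e}(N,k)$ for $j\ge2$, and $L$ is a non-zero free $R$-module.

Take the minimal graded free resolution of $N$ over $B^e$. Let $\iota\colon\Omega^{2e}N\to G$ be the inclusion of the syzygy in the term of homological degree $2e-1$. Represent the actions of $\zeta_0,\zeta_1$ on $N$ by homogeneous maps $h_0,h_1\colon\Omega^{2e}N\to N$. Shift the grading of the target so that $h_0$ preserves weights. Then $h_1$ preserves the $\Q^n$-grading and strictly lowers the filtration. Put
\begin{align*}
M&=\coker\bigl((h_0-h_1,-\iota)\colon\Omega^{2e}N\to N\oplus G\bigr),\\
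M_0&=\coker\bigl((h_0,-\iota)\colon\Omega^{2e}N\to N\oplus G\bigr),
\end{align*}
and give $M$ the quotient filtration. The associated graded map of $(h_0-h_1,-\iota)$ is the injective map $(h_0,-\iota)$. Hence $\gr M=M_0$.

Each of $M$ and $M_0$ is an extension of $\Omega^{2e-1}N$ by $N$. In the long exact sequences for $\Ext^*_{B^e}(-,k)$, the connecting maps are, up to sign, multiplication on $L$ by $\zeta_0-\zeta_1$ and by $\zeta_0$ respectively. Both are injective. So for $j\ge1$ we have
\begin{equation}\label{extM}
\begin{aligned}
\Ext^j_{B^e}(M,k)&\cong\bigl(L/(\zeta_0-\zeta_1)L\bigr)^{j+2e-1},\\
\Ext^j_{B^e}(M_0,k)&\cong\bigl(L/\zeta_0L\bigr)^{j+2e-1},
\end{aligned}
\end{equation}
compatibly with the action of $k[\chi,\chi']$.

\smallskip\noindent\emph{The graded algebra satisfies $\Fg$.}
By \eqref{extM}, each $\chi_i-\chi_i'$ acts nilpotently on $\Ext^*_{B^e}(M_0,k)$. A composition series in the second variable shows that it also acts nilpotently on $\Ext^*_{B^e}(M_0,M_0)$. For a large power $q$ of $p$, the operator
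\[
\chi_i^q-(\chi_i')^q=(\chi_i-\chi_i')^q
\]
therefore kills the identity of $M_0$. Lemma \ref{glue}~i) applies.

\smallskip\noindent\emph{The filtered algebra does not.}
Let $f\in P_M$. By \eqref{extM} and the freeness of $L$, the polynomial $f(u,\chi_2,\dots,\chi_c)-f(v,\chi_2,\dots,\chi_c)$ annihilates $R/(\zeta_0-\zeta_1)$ in all large degrees. It therefore vanishes at every non-zero point of the hypersurface $\zeta_0=\zeta_1$. This hypersurface contains the points
\[
(u,v,\chi_2,\dots,\chi_c)=(s^e,\ s^e-s,\ 1,\dots,1),\qquad s\in k .
\]
So $g(u)=f(u,1,\dots,1)$ satisfies the polynomial identity $g(s^e)=g(s^e-s)$.

Suppose that $g$ is not constant, and let $\nu\ge1$ be the order of vanishing of $g-g(0)$ at zero. After subtracting $g(0)$, the two sides of the identity vanish at $s=0$ to orders $e\nu$ and $\nu$. This is impossible, as $e\ge2$. Hence the surjection $P\to k[u]$ that sets $\chi_2=\dots=\chi_c=1$ maps $P_M$ into $k$. It follows that $P$ is not integral over $P_M$, and Lemma \ref{glue}~ii) concludes the proof.
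\end{proof}

\subsection{Characteristic zero}
Here an infinitesimal thickening of the diagonal is already an obstruction.

\begin{prop}\label{charzero}
If $k$ has characteristic zero, the conclusion of Proposition \ref{nonconcave} holds for every non-empty $\Sigma$.
\end{prop}
\begin{proof}
Let $M_1=B_1\otimes k[\varepsilon]/(\varepsilon^2)$. Let $y=y_1$ act on the left by multiplication by $y$, and on the right by multiplication by $(1+\varepsilon)y$. Put $M=M_1\otimes B_2\otimes\dots\otimes B_c$, and give $\varepsilon$ multidegree $0$ and filtration degree $-1$. Then $\gr M$ is a sum of two shifted copies of $B$. Lemma \ref{glue}~i) applies to it with $q=1$.

We compare the two actions of $\chi_1$ on $M_1$. Let $\partial$ be the $k[\varepsilon]$-linear endomorphism of $M_1$ with $\partial(1)=0$ and $\partial(y)=1$, so that $y\partial+\partial y=1$. In the complex used in the proof of Lemma \ref{glue}, consider the normalised cochain
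\[
h(y,t)=\partial t,\qquad h(t,y)=(1+\varepsilon)\partial t\qquad(t\in M_1).
\]
Its coboundary is given by
\begin{align*}
dh(y,y,t)&=(y\partial+\partial y)t=t,\\
dh(y,t,y)&=(1+\varepsilon)(y\partial-\partial y+\partial y-y\partial)t=0,\\
dh(t,y,y)&=-(1+\varepsilon)^2(\partial y+y\partial)t=-(1+\varepsilon)^2t .
\end{align*}
Thus $\chi_1=(1+2\varepsilon)\chi_1'$ on $M_1$, and hence on $M$. Also $\chi_j=\chi_j'$ on $M$ for $j\ge2$. For $f\in P$ we obtain
\[
f(\chi)-f(\chi')=2\varepsilon\,\chi_1'\,\frac{\partial f}{\partial\chi_1}(\chi')\qquad\text{on }M .
\]
The bimodule $M$ is free as a left $B$-module, and $k\otimes_BM=k[\varepsilon]/(\varepsilon^2)$ is a trivial right $B$-module. Therefore $\Ext^*_{B^e}(M,k)\cong\Ext^*_B(k\otimes_BM,k)$ is a non-zero free module over $k[\varepsilon]/(\varepsilon^2)\otimes k[\chi']$. Every $f\in P_M$ thus has $\partial f/\partial\chi_1=0$. In characteristic zero this means that $P_M\subseteq k[\chi_2,\dots,\chi_c]$. By Lemma \ref{glue}~ii), $\Lambda(M)$ does not satisfy $\Fg$.
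\end{proof}

\section{Main theorem}\label{sec:main}

\begin{thm}\label{main}
Let $\Sigma\subset\Q^n\times\Q$ be finite and non-empty. The following are equivalent.
\begin{enumerate}[(1)]
\item Every filtered $\Q^n$-graded $k$-algebra $\Lambda$ such that $\gr\Lambda$ satisfies $\Fg$ with slopes in $\Sigma$ itself satisfies $\Fg$.
\item The field $k$ has positive characteristic and $\Sigma$ is concave.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (2), and let $x_1,\dots,x_c$ be as in Definition \ref{defslopes}. By Proposition \ref{upper}, a power of each $x_i$ is a permanent cycle. Lemma \ref{enough} gives (1).

If (2) fails, then so does (1), by Proposition \ref{charzero} in characteristic zero and by Proposition \ref{nonconcave} in positive characteristic.
\end{proof}

\begin{rem}
All the algebras in (1) are Gorenstein. Indeed, $\Gamma=\gr\Lambda$ is Gorenstein by \cite{EHSST}, and $\Ext^m_\Lambda(\Bbbk,\Lambda)$ has a filtration whose associated graded space is a subquotient of $\Ext^m_\Gamma(\gr\Bbbk,\Gamma)$, on either side. So the Gorenstein property, which decides $\Fg$ for monomial algebras, does not detect the failures constructed in Section \ref{sec:glue}.
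\end{rem}

\section{Further results}\label{sec:further}

In this section $k$ has characteristic $p>0$.

\subsection{A polytope criterion}

\begin{cor}\label{polytope}
Let $\Lambda$ be a filtered $\Q^n$-graded algebra with
\[
\gr\Lambda\cong k\langle y_1,\dots,y_c\rangle/(y_i^{N_i},\ y_jy_i-q_{ij}y_iy_j\mid i<j),
\]
where $N_i\ge2$, the $q_{ij}$ are roots of unity, and $y_i$ has weight $(w_i,a_i)$. If the set $\{(N_iw_i,N_ia_i)\}$ is concave, then $\Lambda$ satisfies $\Fg$. This holds in particular if $N_1w_1,\dots,N_cw_c$ are distinct vertices of a polytope.
\end{cor}
\begin{proof}
The algebra $k[y_i]/(y_i^{N_i})$ has a periodicity class of degree $2$ and weight $N_i(w_i,a_i)$. Bergh and Oppermann \cite{BO} show that, when the $q_{ij}$ are roots of unity, suitable powers of these classes define Hochschild classes of $\gr\Lambda$ over which its Yoneda algebra is finitely generated. Their slopes are $\frac12N_i(w_i,a_i)$, so Theorem \ref{main} applies.
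\end{proof}

The last hypothesis is satisfied, for example, by distinct points $N_iw_i$ on an ellipsoid. Over $\overline{\mathbb F}_p$ the condition on the $q_{ij}$ says only that they are non-zero.

\begin{cor}\label{tensor}
Let $\mathcal C$ be a finite tensor category which is equivalent, as a $k$-linear abelian category, to the category of modules over a filtered $\Q^n$-graded algebra $\Lambda$. If $\gr\Lambda$ satisfies $\Fg$ with slopes in a concave set, then the cohomology ring of $\mathcal C$ is finitely generated, and $\Ext^*_{\mathcal C}(X,X)$ is a finite module over it for every $X$.
\end{cor}
\begin{proof}
Bergh \cite{Ber} proves that this conclusion holds whenever $\Lambda$ satisfies $\Fg$. Apply Theorem \ref{main}.
\end{proof}

Neither the grading nor the filtration needs to be compatible with the tensor product.

\subsection{Bounded Betti numbers and monomial degenerations}
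We now take $n=0$. A concave set then has at most one point, but the following result allows any number of slopes.

\begin{thm}\label{bounded}
Let $\Lambda$ be a filtered algebra such that $\Gamma=\gr\Lambda$ satisfies $\Fg$ and the dimensions of the spaces $\Ext^m_\Gamma(\Bbbk,\Bbbk)$ are bounded. Then $\Lambda$ satisfies $\Fg$.
\end{thm}
\begin{proof}
The dimensions of the spaces $\HH^m(\Gamma)$ are also bounded, so $\HH^{\rm ev}(\Gamma)$ has Krull dimension at most one. Its minimal primes are homogeneous for both degree and weight. Let $\mathfrak p_1,\dots,\mathfrak p_c$ be those of dimension one. If there are none, Lemma \ref{enough} applies with no classes, so assume $c\ge1$.

Choose homogeneous classes $x_i\notin\mathfrak p_i$ of positive degree that lie in $\mathfrak p_j$ for all $j\ne i$. After taking powers, they have a common degree and $x_ix_j=0$ for $i\ne j$. The ring $\HH^{\rm ev}(\Gamma)$ is finite over $k[x_1+\dots+x_c]$, so these classes are as in Definition \ref{defslopes}. It also follows that the map
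\[
E_1\longrightarrow E_1[(x_1+\dots+x_c)^{-1}]=\bigoplus_iE_1[x_i^{-1}]
\]
is bijective in all degrees at least some $m_0$.

By \eqref{frob} and the exactness of localisation, inverting high $p$-power powers of $x_i$ on each page gives a spectral sequence $E_r[x_i^{-1}]$. We obtain a map of spectral sequences $E_r\to\bigoplus_iE_r[x_i^{-1}]$. If a map of complexes is bijective in degrees above $m_0$ and surjective in degree $m_0$, then so is the induced map on cohomology. Our map is therefore bijective in degrees above $m_0$ on every page.

Fix $i$, and let $b$ be the slope of $x_i$. The module $E_1[x_i^{-1}]$ is finitely generated over $k[x_i^{\pm1}]$. Hence $\wt(y)-b|y|$ is bounded above by some $C$ on its non-zero homogeneous elements. Take $s\ge C+b$ with $p^s|x_i|\ge m_0$, and suppose that $x_i^{p^s}$ survives to $E_r$, with $r>s$. The image of $d_r(x_i^{p^s})$ in $E_r[x_i^{-1}]$ vanishes because $r-b>C$. Its image in $E_r[x_j^{-1}]$ for $j\ne i$ vanishes because $x_i$ maps to zero there. So $d_r(x_i^{p^s})=0$. Together with \eqref{frob}, this shows that $x_i^{p^s}$ is a permanent cycle, and Lemma \ref{enough} applies.
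\end{proof}

\begin{cor}\label{monomial}
Let $\Lambda=kQ/I$ be finite dimensional. Assign positive integer weights to the arrows, and let $\operatorname{in}(I)$ be spanned by the components of highest weight of the elements of $I$. If $kQ/\operatorname{in}(I)$ is a Gorenstein monomial algebra, then $\Lambda$ satisfies $\Fg$.
\end{cor}
\begin{proof}
The weights define a filtration with $\gr\Lambda=kQ/\operatorname{in}(I)$. By \cite{DGT}, a Gorenstein monomial algebra satisfies $\Fg$, and its Yoneda algebra is eventually periodic. Theorem \ref{bounded} applies.
\end{proof}

\begin{thebibliography}{EHSST}

\bibitem[AAPW]{AAPW} N.~Andruskiewitsch, I.~Angiono, J.~Pevtsova, S.~Witherspoon, \emph{Cohomology rings of finite-dimensional pointed Hopf algebras over abelian groups}, Res. Math. Sci. 9 (2022); arXiv:2004.07149.

\bibitem[Ber]{Ber} P.~A.~Bergh, \emph{On the cohomology of finite tensor categories}, arXiv:2604.20491.

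\bibitem[BO]{BO} P.~A.~Bergh, S.~Oppermann, \emph{Cohomology of twisted tensor products}, J. Algebra 320 (2008), 3327--3338.

\bibitem[Car]{Car} J.~F.~Carlson, \emph{The variety of an indecomposable module is connected}, Invent. Math. 77 (1984), 291--299.

\bibitem[DGT]{DGT} V.~Dotsenko, V.~G\'elinas, P.~Tamaroff, \emph{Finite generation for Hochschild cohomology of Gorenstein monomial algebras}, arXiv preprint, 2019.

\bibitem[EHSST]{EHSST} K.~Erdmann, M.~Holloway, N.~Snashall, \O.~Solberg, R.~Taillefer, \emph{Support varieties for selfinjective algebras}, K-Theory 33 (2004), 67--87.

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004), 627--654.

\bibitem[FS]{FS} E.~M.~Friedlander, A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem[Hap]{Hap} D.~Happel, \emph{Hochschild cohomology of finite-dimensional algebras}, Lecture Notes in Math. 1404, Springer, 1989, 108--126.

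\bibitem[HS]{HS} M.~J.~Hopkins, J.~H.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998), 1--49.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Quotients by finite equivalence relations}, arXiv:0812.3608.

\bibitem[MP]{MP} S.~Michelena, M.~I.~Platzeck, \emph{Hochschild cohomology of triangular matrix algebras}, J. Algebra 233 (2000), 502--525.

\bibitem[NWW]{NWW} V.~C.~Nguyen, X.~Wang, S.~Witherspoon, \emph{New approaches to finite generation of cohomology rings}, J. Algebra 587 (2021), 390--428.

\bibitem[RW]{RW} O.~Randal-Williams, \emph{A chromatic approach to homological stability}, arXiv:2508.20629.

\bibitem[SS]{SS} N.~Snashall, \O.~Solberg, \emph{Support varieties and Hochschild cohomology rings}, Proc. London Math. Soc. 88 (2004), 705--732.

\bibitem[WZ]{WZ} K.~Wang, G.~Zhou, \emph{A symmetric counterexample to the Snashall--Solberg conjecture}, arXiv:2608.17706.

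\bibitem[Xu]{Xu} F.~Xu, \emph{Hochschild and ordinary cohomology rings of small categories}, Adv. Math. 219 (2008), 1872--1893.

\end{thebibliography}
\end{document}
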